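# Defect charge lattices, screening cascades, and the direct melting of quantum liquid crystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the superfluid and orientational stiffnesses of a two-dimensional quantum liquid crystal vanish at the same temperature. For a lattice model with any number of phases and any lattice of defect charges, we prove that the phase diagram at large core energy follows from a finite screening rule. Apart from boundary cases, transitions that the rule merges coincide exactly. For two phases, melting is direct outside the Ford discs of a complex parameter and takes two steps inside them. The deciding crystalline invariant is the vorticity that cannot be removed from a disclination by attaching dislocations. The square vortex–antivortex state, for example, has two disclination classes and nevertheless melts directly.

---

When a superfluid is also a crystal, as in Fulde-Ferrell-Larkin-Ovchinnikov and pair-density-wave states, its fractional vortices can bind to crystalline defects [1–4]. These composites control melting, since a single defect may disorder several phases at once. Gopalakrishnan, Teo and Hughes (GTH) [4] applied this idea to nematic and hexatic superfluids. From Gaussian scaling dimensions, they argued that crystals with inequivalent disclination classes generically lose their two orders in separate steps, whereas a crystal with one class can lose both together.

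Scaling dimensions identify the first defect to unbind, which is the shortest vector of the charge lattice [5, 6]. They leave open whether an intermediate phase follows, because that is decided after the defect's fugacity has become large. Renormalization-group and numerical studies show that one unbinding can trigger another [6, 7]. The rigorous theory of the threshold, however, concerns one component. Fröhlich and Spencer established the low-temperature phase [8], and Marchetti and Klein reached the sharp threshold at small fugacity [9]. The Nelson–Kosterlitz value [10] was recently proved for discrete Gaussian heights [11]; see also Ref. [12]. We know of no proof that two stiffnesses unrelated by symmetry vanish together.

In this work we give such a proof, as part of a solution for arbitrary charge lattices. We then apply it to every crystal rotation symmetry. The result confirms the GTH phase diagrams for their examples and corrects both their general criterion and, in part of the phase diagram, their mechanism. It also yields new cases with two separate windows of direct melting.

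*Classification of defect charges.* Consider the translations and proper rotations $g$ that preserve a condensate up to a phase, $\psi(g\mathbf x)=\chi(g)\psi(\mathbf x)$. Let the elementary rotation $g_0$ have order $p=2,3,4$ or $6$; stripes have $p=2$. A defect of holonomy $g$ carries vorticity $\nu$ with $e^{2\pi i\nu}=\chi(g)$ [4, 13]. Like GTH, we treat the liquid crystal in which Burgers vectors are screened, and we omit defects attached to domain walls. The remaining charges are the Frank angle $2\pi\alpha/p$ and the vorticity.

For a translation $t$ we have $\chi(g_0tg_0^{-1})=\chi(t)$. The values $\chi(t)$ therefore form the group of $m$th roots of unity, with $m\in\{1,2\}$ for $p=2,4$, with $m\in\{1,3\}$ for $p=3$, and with $m=1$ for $p=6$. Write $\chi(g_0)=e^{2\pi il/p}$ and measure vorticity in units of $1/m$. The charges then form the lattice

$$\Lambda=\mathbb Z(1,\tau)+\mathbb Z(0,1),\qquad \tau=ml/p \pmod 1 .\tag{1}$$

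Changing the rotation center does not change $\tau$. It vanishes precisely when some elementary disclination is free of vorticity. The possibilities are:

| $p$ | $\tau$ for $m=1$ | $\tau$ for $m>1$ |
|---|---|---|
| 2 | $0,\ 1/2$ | $0$ |
| 3 | $0,\ \pm1/3$ | $0$ |
| 4 | $0,\ \pm1/4,\ 1/2$ | $0,\ 1/2$ |
| 6 | $0,\ \pm1/6,\ \pm1/3,\ 1/2$ | — |

*General melting criterion.* We allow any full-rank lattice $\Lambda\subset\mathbb R^n$ and any positive-definite stiffness $J$, and write $J[x]=x\cdot Jx$. For the liquid crystal, $J=\mathrm{diag}(\kappa,\rho)$ contains the Frank constant and the superfluid stiffness in the units of Eq. (1).

On a square box of $\ell\times\ell$ plaquettes, the phase gradient is an edge field $v_e\in\mathbb R^n$ whose curl $\omega_P$ around each plaquette lies in $2\pi\Lambda$. Its weight is $e^{-Q/2}$, with

$$Q(v)=\frac1T\sum_e c_eJ[v_e]+\frac1T\sum_P C[\omega_P].\tag{2}$$

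Here $c_e=1/2$ on boundary edges and $c_e=1$ otherwise. The form $C\ge0$ is a core energy, and $C=0$ gives the Villain model. By "large core energy" we mean $C\ge EJ$ with $E$ sufficiently large, given $\Lambda$, $J$ and any temperatures specified.

Allowed fields that vanish on the boundary form a closed group $\Gamma$. Other boundary values select a coset $\Gamma+x$. Let $F(x)$ be the partition function of this coset divided by that of $\Gamma$. The uniform twist $A\in\mathbb R^n$ has $x=A/\ell$ on horizontal edges and $x=0$ on vertical edges. It defines the helicity modulus in units of $T$:

$$-\log F_\ell(A)=\tfrac12K_\ell[A]+O(|A|^4),\qquad K_R=\lim_{\ell\to\infty}K_\ell .\tag{3}$$

Throughout, $\ell$ runs over powers of two. We label phases by $\ker K_R$, the space of screened charges.

Call a subspace $S$ *rational* if charges span it. Screening $S$ leaves the stiffness $J_S$, and the weakest remaining defect has strength $\lambda(S)$:

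$$J_S[x]=\min_{s\in S}J[x+s],\qquad \lambda(S)=\min_{q\in\Lambda\setminus S}J_S[q],\qquad\lambda(\mathbb R^n)=\infty.\tag{4}$$

We prove the following two estimates in the last three sections.

**(I)** *For every $C$ and $T$, the limit $K_R=\inf_\ell K_\ell$ exists, is at most $J/T$, and is nondecreasing in $J/T$ and $C/T$. For every $q\in\Lambda$, either $K_R[q]=0$ or $K_R[q]\ge2/\pi$.*

**(II)** *If $S$ is rational, $\lambda(S)>2T/\pi$ and $\epsilon>0$, then $K_R\ge(1-\epsilon)J_S/T$ at large core energy.*

Call a rational subspace *admissible* if $\lambda(S)\ge2T/\pi$. Intersections of admissible subspaces are admissible, because $J_S$ increases as $S$ shrinks. There is thus a smallest one, $S(T)$. To find it, start from $S=0$ and repeatedly adjoin any $q\notin S$ with $J_S[q]<2T/\pi$. Each charge so adjoined belongs to every admissible subspace. We call this procedure the screening cascade.

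As $T$ rises, $S(T)$ runs through a chain $0=S_0\subset S_1\subset\dots\subset S_M=\mathbb R^n$, leaving $S_{i-1}$ just above $T_i=\frac\pi2\lambda(S_{i-1})$. A *tie* is a rational $S$ strictly between $S_{i-1}$ and $S_i$ with $\lambda(S)=\lambda(S_{i-1})$. Only subspaces invariant under all linear symmetries of $(\Lambda,J,C)$ count as ties.

**Theorem.** *(a) For every core energy, $K_R\le J_{S(T)}/T$. If $T\notin\{T_i\}$, then $K_R\to J_{S(T)}/T$ as $E\to\infty$, and $\ker K_R=S(T)$ at large core energy.*

*(b) If there are no ties, then at large core energy $\ker K_R$ changes at exactly $M$ temperatures $T_i^*$, passing directly from $S_{i-1}$ to $S_i$. At $T_i^*$ itself the kernel is $S_{i-1}$, so the stiffnesses concerned jump together. As $E\to\infty$, we have $T_i^*\to T_i$, and the smallest nonzero $K_R[q]$ at $T_i^*$ tends to $2/\pi$.*

To prove this, let $S=\ker K_R$. By (I), the image of $\Lambda$ in $\mathbb R^n/S$ is discrete, so $S$ is rational. For every $s\in S$ we have $K_R[x]=K_R[x+s]\le J[x+s]/T$, so $K_R\le J_S/T$. The gap in (I) now shows that $S$ is admissible and hence contains $S(T)$. This gives the upper bound in (a), and (II) gives the rest of (a).

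For (b), minimality of $S_i$ implies that every intermediate rational subspace has $\lambda(S)\le\lambda(S_{i-1})$. Only finitely many rational subspaces have $\lambda(S)$ above a given positive number, since Minkowski's theorem for the projected lattice then bounds the covolume of $\Lambda\cap S$. Without ties, we can therefore choose $T_-<T_i<T_+$, arbitrarily close to $T_i$, such that no invariant intermediate subspace is admissible for $T\ge T_-$.

By (a), the kernels at $T_-$ and $T_+$ are $S_{i-1}$ and $S_i$ at large core energy. The kernel grows with $T$ and is always invariant and admissible, so it passes between them in one step. Being an infimum of continuous functions of $T$, $K_R[q]$ is upper semicontinuous. Its lower bound $2/\pi$ for $q\notin S_{i-1}$ thus persists at $T_i^*$. The minimum over such $q$ is at most $\lambda(S_{i-1})/T_i^*\to2/\pi$, which completes the proof.

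*Striped, square and triangular superfluids.* For $n=2$, let $D$ be the area of the unit cell of $\Lambda$ in the metric $J$. A primitive charge $q$ has $\lambda(\mathbb Rq)=D^2/J[q]$. If $s$ is a shortest nonzero charge, the theorem gives two cases:

- For $J[s]>D$, there is one transition, near $\frac\pi2J[s]$.
- For $J[s]<D$, there are two, near $\frac\pi2J[s]$ and $\frac\pi2D^2/J[s]$. Between them only the multiples of $s$ are screened.

The first condition is lattice stability in Stuhler's sense [14].

For Eq. (1), set $y=\sqrt{\kappa/\rho}$ and $z=\tau+iy$. The charge $q=(\alpha,\alpha\tau-b)$ satisfies

$$J[q]/D=|\alpha z-b|^2/y .\tag{5}$$

For coprime $\alpha$ and $b$, this is less than one inside the Ford disc of diameter $1/\alpha^2$ tangent to the real axis at $b/\alpha$. For $\alpha=0$ the disc is the half-plane $y>1$. Melting is therefore direct outside all the closed discs and takes two steps inside any of them. A similar modular pattern occurs in dyon condensation [15]. A cross stiffness, allowed in chiral states, moves $z$ without changing the criterion.

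For $\tau=0$, two discs cover the line $\mathrm{Re}\,z=0$ except at $y=1$. Melting takes two steps for every $\kappa\ne\rho$. This case includes the stripes, the checkerboard and the triangular state (b) of GTH.

For $\tau=\pm1/h$, with $h=2,3,4,6$, a closed disc with $\alpha\geq1$ meets the line only if $2\alpha|\alpha\tau-b|\le1$. This requires $\alpha=1$ or $\alpha=h$. The windows of direct melting are

$$\frac1{h^2}<y<y_-\quad\text{and}\quad y_+<y<1,\qquad y_\pm=\frac{1\pm\sqrt{1-4/h^2}}2 .\tag{6}$$

Thus a window of direct melting exists if and only if $\tau\neq0$. For $h>2$ there are two windows, separated by a regime in which the composite disclination is screened while one combination of the two phases stays stiff. For $h=2$ the windows meet at $y=1/2$. When $C$ respects $\nu\to-\nu$, this symmetry exchanges the two candidate ties, so melting is direct there too.

The triangular state (a) of GTH has $\tau=1/2$. In their units $\rho=4\rho_s$, and Eq. (6) becomes $1/4<\kappa/\rho_s<4$. They attribute this interval to the unbinding of the composite disclination, but that defect is the shortest only for $1/3<\kappa/\rho_s<3$. In the remaining ranges, directness comes from the cascade. At $\kappa=3.5\rho_s$, for instance, the pure vortex unbinds first, with strength $4\rho_s$. Its screening lowers the disclination's strength from $4.5\rho_s$ to $3.5\rho_s$, so orientational stiffness is lost at the same temperature.

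The number of disclination classes does not decide the outcome. A triangular supersolid with $\chi=1$ has one class and no direct window. Conversely, take the square vortex–antivortex state

$$\psi(X,Y)=\sin X+i\sin Y .$$

Translation by $(\pi,\pi)$ gives $\chi=-1$. Quarter turns about a vortex and an antivortex give $\chi=i$ and $\chi=-i$. There are two inequivalent disclinations, of vorticity $\pm1/4$, and the elementary dislocation binds a half vortex. Yet $\tau=1/2$, so melting is direct for $1/16<\kappa/\rho<1$. By the table, this is the only symmetry type with both fractional dislocation vorticity and a direct window.

Estimate (I) also gives information at $C=0$. Let $K_c$ be the bare stiffness above which the one-component Villain model has $K_R>0$. For $\tau=1/2$, symmetry forces a one-dimensional kernel to be a coordinate axis, which requires $\max(\kappa,\rho_s)\ge2T/\pi$. Lowering both stiffnesses to their minimum splits the model into two Villain models of bare stiffness $2\min(\kappa,\rho_s)/T$. No intermediate phase is therefore possible when $\max/\min<4/(\pi K_c)$. The Monte Carlo estimate $K_c\approx0.75$ [16], used only in this remark, puts that ratio near $1.7$.

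*Comparison inequalities.* Let $\Gamma$ be any closed subgroup of a finite-dimensional real vector space, and let $Q$ be positive definite. Using Haar measure, put $Z(\Gamma+x)=\int_{\Gamma+x}e^{-Q/2}$ and $F(x)=Z(\Gamma+x)/Z(\Gamma)$. Regev and Stephens-Davidowitz [17] proved that, for lattices,

$$F(x+x')F(x-x')\ge F(x)^2F(x')^2 .\tag{7}$$

Integrating out the connected component extends this to closed subgroups. Poisson summation gives $F(x)=\mathbb E\,e^{i\xi(x)}$, where $\xi$ has the dual Gaussian weight on the annihilator $\Gamma^\perp$. In particular $0<F\le1$. Write $W=-\log F$, $H(x)=\mathbb E\,\xi(x)^2$ and $\mathcal M(x)=\mathbb E\,e^{\xi(x)}$. We need three known consequences [11, 17].

(i) $W(x+x')\le2W(x)+2W(x')$, and $W\le H/2\le Q/2$. The first bound follows from Eq. (7) and $W\geq0$. Iterating $W(x)\le4W(x/2)$ gives the second. Symmetrizing under $v\to-v$ gives $F\ge e^{-Q/2}$, and hence the third.

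(ii) $F$ decreases when $\Gamma$ shrinks or $Q$ increases. For $\Gamma'\subset\Gamma$, Eq. (7) gives

$$Z(\Gamma'+c+x)+Z(\Gamma'+c-x)\ge2Z(\Gamma'+c)F_{\Gamma'}(x),$$

which we integrate over $c\in\Gamma/\Gamma'$. Adding $|Bv|^2$ to $Q$ is the special case of restricting $\Gamma\oplus\mathbb R^k$ to the graph of the linear map $B$.

(iii) $\mathcal M\ge e^{H/2}$, and $\mathcal M$ increases when $\Gamma$ shrinks. Completing the square gives $\mathcal M(x)=e^{Q(x)/2}F_{\Gamma^\perp}(Qx)$, to which (i) and (ii) apply.

Now divide a box of side $G\ell$ into $G^2$ cells of side $\ell$, with $G$ a power of two. Let $\Gamma'\subset\Gamma$ consist of the fields that vanish on every cell boundary. By our choice of $c_e$, $Q$ is the sum of the cell energies. For any allowed field $x$, property (ii) gives

$$F(x)\ge F_{\Gamma'}(x)=\prod_{\text{cells }c}F(x|_c).\tag{8}$$

For a uniform twist this yields $K_{2\ell}\le K_\ell$. Together with (i) and (ii), it proves the first sentence of (I). Similarly, (iii) gives

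$$e^{K_{G\ell}[A]/2}\le \mathcal M_{G\ell}(A)\le \mathcal M_\ell(A/G)^{G^2}.$$

Let $G\to\infty$ and then $\ell\to\infty$. The moment generating functions converge to a Gaussian one, so the characteristic functions do also:

$$F_\ell(A)\longrightarrow e^{-K_R[A]/2}\quad\text{for each fixed }A.\tag{9}$$

*The stiffness gap.* We adapt the strategy of Refs. [11, 12], which weighs the cost of a unit charge against its number of positions. Restriction to subgroups lets us treat each charge direction separately.

Fix $q\in\Lambda$ with $\gamma=K_R[q]>0$, and put $\gamma_\ell=K_\ell[q]$. For $j\in\mathbb R^4$ with $\sum_i j_i\in2\pi\mathbb Z$, let $f_\ell(j)$ be the value of $F$ when $v=j_iq/\ell$ along the $i$th side of the box, oriented counterclockwise.

If $\sum_i j_i=0$, write $j=(A_1+B,\,A_2-B,\,-A_1+B,\,-A_2-B)$. Quarter-turn symmetry gives $H=\gamma_\ell(A_1^2+A_2^2)+b_\ell B^2$. A multiple of $q\nabla(XY)$, with $X,Y$ measured from the center, realizes the $B$ mode with $Q=O(B^2)$. Hence $b_\ell\le b$ uniformly in $\ell$, and (i) gives

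$$f_\ell(j)\ge\exp\{-\tfrac12[\gamma_\ell(A_1^2+A_2^2)+bB^2]\}.\tag{10}$$

We first show that $f_\ell(j)\to0$ whenever $\sum_i j_i=2\pi N\neq0$. Suppose instead that $-\log f_\ell(j)$ is bounded along a subsequence. By (i) and Eq. (10), $-\log f_\ell(2\pi N,0,0,0)$ is then at most a constant $W_0$ along that subsequence. Apply Eq. (8) to the twist $A=2\pi NGq$, with zero field on all interior cell boundaries. Only the top and bottom rows contribute, so $-\log F_{G\ell}(A)\le2GW_0$. Equation (9) then gives $2\pi^2N^2G^2\gamma\le2GW_0$, which is false for large $G$.

In particular, $w_\ell=f_\ell(\frac\pi2,\frac\pi2,\frac\pi2,\frac\pi2)$ is positive and tends to zero. Suppose that $\gamma<2/\pi$, and choose $\delta>0$ with $\pi(\gamma+2\delta)<2$. We show that $w_\ell$ would have to grow.

Let $\Gamma_1\subset\Gamma$ consist of the fields equal to a constant $u_eq/\ell$ along each cell side $e$, with all cell circulations of $u$ in $2\pi\mathbb Z$. Let $\Gamma_0\subset\Gamma_1$ be the subgroup on which these circulations vanish. Add $\delta\sum_eu_e^2$ to $Q$, extending each $u_e$ linearly to all fields. By (ii), this can only lower $F$.

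Up to a common factor, $Z(\Gamma_1)$ equals

$$\int du\;e^{-\delta|u|^2/2}\prod_cf_\ell(u|_{\partial c}),$$

and $Z(\Gamma_0)$ is its curl-free part. At fixed $G$, Eq. (10) bounds that part below uniformly in $\ell$. The remainder tends to zero by the preceding claim and dominated convergence. Thus $Z(\Gamma_0)/Z(\Gamma_1)\to1$.

For each of the $G^2/4$ central cells $c$, we build a field $u^c$ on the cell sides with one vortex in $c$. Start with the increments of the polar angle about the center of $c$, which equal $\pi/2$ on each of its sides. Then add the gradient of a function that vanishes at the corners of $c$ and corrects all outer boundary values to $\pi/2G$. The required boundary increments sum to zero and are $O(1/G)$, so this function can be taken $O(1/G)$-Lipschitz. Uniformly in $c$,

$$\sum_{c'\ne c}(A_1^2+A_2^2)\le|u^c|^2=2\pi\log G+O(1),\qquad\sum_{c'\neq c}B^2=O(1).\tag{11}$$

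For the last estimate, the polar angle contributes $B=O(\mathrm{dist}(c,c')^{-2})$ and the correction contributes $B=O(1/G)$.

Extend each $u^cq$ to an allowed field $x^c$. These fields lie in one coset of $\Gamma_1$ and in distinct cosets of $\Gamma_0$. Using (ii) twice,

$$w_{G\ell}\ge\frac{Z(\Gamma_0)}{Z(\Gamma_1)}\sum_cF_{\Gamma_0}(x^c)\ge\frac{Z(\Gamma_0)}{Z(\Gamma_1)}\sum_ce^{-\delta|u^c|^2/2}\,w_\ell\prod_{c'\ne c}f_\ell(u^c|_{\partial c'}).$$

Since $\gamma_\ell\le\gamma+\delta$ for large $\ell$, Eqs. (10) and (11) give

$$\liminf_{\ell\to\infty}\frac{w_{G\ell}}{w_\ell}\ge\text{const}\times G^{\,2-\pi(\gamma+2\delta)},\tag{12}$$

with a positive constant independent of $G$. For large $G$ the right side exceeds 2, contradicting $w_\ell\le1$. This proves (I).

*Stability at large core energy.* We prove (II) by a vector-charge version of the Fröhlich–Spencer expansion [8], with the sharp threshold of Ref. [9].

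By (ii), we may take $C=EJ$ and enlarge $\Lambda$ to $\Lambda+S$. The weight then factorizes between $S$ and its $J$-orthogonal complement. The first factor of $F$ is at most one, and the second is the model with the projected lattice. It therefore suffices to treat $S=0$. Choose coordinates in which $J/T=1$, so that $\Delta=\pi\min_{q\ne0}|q|^2>2$.

Let $\sigma_P=AY_P/\ell$, where $Y_P$ is the vertical coordinate of plaquette $P$. Summation by parts gives $K_\ell[A]=|A|^2-\langle(\omega\cdot\sigma)^2\rangle$. After the sine-Gordon transformation, this reads $K_\ell[A]=|A|^2+\mathcal Z''(0)/\mathcal Z(0)$, where

$$\mathcal Z(t)=\int d\phi\;e^{-|\nabla\phi|^2/2}\prod_P\sum_{q\in\Lambda}e^{-2\pi^2E|q|^2}e^{2\pi iq\cdot(\phi_P+t\sigma_P)} .\tag{13}$$

The field $\phi$ lives on plaquettes, has free boundary conditions, and is taken modulo constant shifts by the dual lattice.

We write the product over $P$ as a convex combination, with coefficients independent of $\phi$ and $t$, of products of factors $1+\zeta_i\cos[\omega_i\cdot(\phi+t\sigma)]$. Each such *cluster* $i$ is assigned a base plaquette and an auxiliary $\mathbb R^n$-valued function $a_i$. Its gain and weight are

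$$g_i=\omega_i\cdot a_i-\tfrac12|\nabla a_i|^2,\qquad\mu_i=\zeta_i\,e^{\|\omega_i\|_1-g_i}.$$

We maintain the orthogonality relations

$$\omega_i\cdot a_{i'}=0=\nabla a_i\cdot\nabla a_{i'}\qquad(i\ne i').\tag{14}$$

The basic operation *merges* $N$ factors $1+U_i$, using

$$\prod_{i=1}^N(1+U_i)=p_\emptyset+\sum_{I\ne\emptyset}p_I\Big(1+p_I^{-1}\prod_{i\in I}U_i\Big),\qquad p_I=(2N)^{-|I|}.$$

Here $p_\emptyset=1-\sum_{I\neq\emptyset}p_I>0$. A product of cosines is an average over signs of single cosines. Each term thus retains at most one cluster, with $\omega=\sum_{i\in I}\pm\omega_i$ and $a=\sum_{i\in I}\pm a_i$. Equation (14) is preserved and the gains add. The new weight is at most $\prod_{i\in I}(2N\mu_i)$.

Fix $0<r<\Delta-2$, and choose $\delta>0$ with $4\delta<r(1-\delta)$. Take scales $d_{k+1}=d_k^{1+\delta}$ with $d_1$ large, and square grids of these spacings anchored at a corner of the box. At level $k$, each cluster is either active or frozen, with the following properties.

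- Each square of side $d_k$ contains at most one active base point. An active cluster has $\mu_i\le d_k^{-r}$, and $\omega_i,a_i$ are supported within $4d_k$ of its base point.
- Clusters frozen at level $j<k$ are neutral and have $\mu_i=O(d_j^{-r/2})$. They are supported within $4d_j$ of their base points, which are at least $d_{j+1}$ apart.

To start, write each plaquette factor in Eq. (13) as a convex combination over $q\ne0$ of single-cosine factors, with probabilities proportional to $e^{-|q|}$ and with $a_i=0$. The weights tend to zero uniformly as $E\to\infty$. Merging within squares of side $d_1$ establishes level 1 for large $E$.

For the inductive step, put $R=d_{k+1}/d_k$. Call a cluster *single* if it contains one level-$k$ cluster, and *composite* if it contains several. Two clusters are *close* if some pair of their constituents have base points less than $d_{k+1}$ apart. Perform the following operations in order.

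1. Merge the active clusters based in each square of side $d_{k+1}$. There are at most $4R^2$ of them per square.
2. While two singles are close, merge that pair.
3. While a single is close to a composite, merge that pair.

A merged cluster keeps one of its constituents' base points. In operation 3, a surviving composite keeps its own.

After operation 2, no two singles are close, so absorptions in operation 3 cannot form chains. Composites are therefore supported within $4d_{k+1}$ of their base points. Each pair merger in the history of a surviving cluster removes a base point within distance $O(d_{k+1})$. These base points occupy distinct squares, so there are only $O(1)$ such mergers. A cluster with $N$ constituents consequently has weight $O\big((8R^2d_k^{-r})^N\big)$, with a universal prefactor.

For a composite, this is at most $d_{k+1}^{-r}$ by our choice of $\delta$. A neutral single has weight $O(d_k^{-r/2})$, and we freeze it.

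It remains to treat a single of total charge $2\pi q\ne0$. We construct a scalar function $f$ with four properties:

- it equals 1 within $5d_k$ of the base point;
- it vanishes beyond distance $d_{k+1}/3$;
- it is constant within $5d_j$ of every base point frozen at level $j<k$;
- $|\nabla f|^2\le\mathcal E=(2\pi+o(1))/\log R$, where $o(1)\to0$ as $d_1\to\infty$, uniformly in $k$ and $\ell$.

Let $\Phi_j$ be the map of the plane that collapses the disc of radius $7d_j$ about each level-$j$ frozen base point. It stretches the surrounding annulus linearly in the radius, and is the identity beyond radius $d_{j+1}/2$. It moves points by at most $7d_j$ and has Lipschitz constant $(1-14d_j/d_{j+1})^{-1}$. The composition $\Phi=\Phi_{k-1}\circ\dots\circ\Phi_1$ therefore has Lipschitz constant $1+o(1)$. It moves points by less than $d_k$ and is constant within $6d_j$ of each level-$j$ frozen base point.

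Let $f_0$ be the radial function about our single's base point that falls logarithmically from 1 at radius $7d_k$ to 0 at radius $d_{k+1}/4$. Then

$$\int|\nabla(f_0\circ\Phi)|^2\le(2\pi+o(1))/\log R .$$

Define $f$ by averaging $f_0\circ\Phi$ over plaquettes. By Jensen's inequality, its lattice Dirichlet energy is no larger than this integral, and all four properties follow.

Add $(2\pi/\mathcal E)\,qf$ to the single's function $a_i$. Equation (14) survives, because $f$ vanishes near all other surviving level-$k$ clusters and is constant near the neutral frozen ones. The new functions for different singles have separated supports. The gain increases by at least

$$2\pi^2|q|^2/\mathcal E\ge(\Delta-o(1))\log R.$$

The weight becomes $O(R^{2-\Delta+o(1)}d_k^{-r})$, which is at most $d_{k+1}^{-r}$ because $r<\Delta-2$. This closes the induction.

Once the scale exceeds the box size, at most one active cluster remains. If it is neutral, it freezes at the next step. If it is charged, its cosine drops out when we integrate over the constant mode of $\phi$. Each term of the convex combination thus contains only frozen clusters.

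Let $L$ be the nonnegative lattice Laplacian, and put $\bar\omega_i=\omega_i-La_i$. For $\varepsilon_i\in\{0,\pm1\}$, Eq. (14) gives

$$\Big(\sum_i\varepsilon_i\omega_i\Big)\cdot L^{-1}\Big(\sum_i\varepsilon_i\omega_i\Big)=\Big(\sum_i\varepsilon_i\bar\omega_i\Big)\cdot L^{-1}\Big(\sum_i\varepsilon_i\bar\omega_i\Big)+2\sum_i\varepsilon_i^2g_i .$$

Expanding the cosines shows that each term equals the Gaussian integral of

$$\prod_i\big[1+z_i\cos(\bar\omega_i\cdot\phi+t\,\omega_i\cdot\sigma)\big],\qquad z_i=\zeta_ie^{-g_i}\le\tfrac12 .$$

This integrand is positive. The second $t$-derivative of its logarithm is at least $-6\sum_iz_i(\omega_i\cdot\sigma)^2$, so the second derivative of the integrand is at least this multiple of the integrand.

For a level-$k$ cluster, neutrality and $z_i\|\omega_i\|_1^2\le\mu_i$ give

$$z_i(\omega_i\cdot\sigma)^2\le\mu_i|A|^2\min(1,4d_k/\ell)^2 .$$

There are $O((1+\ell/d_{k+1})^2)$ such clusters. Summing over levels and over the convex combination, we obtain

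$$-\frac{\mathcal Z''(0)}{\mathcal Z(0)}\le\text{const}\times|A|^2\sum_kd_k^{-r/2},\tag{15}$$

uniformly in $\ell$. The right side is less than $\epsilon|A|^2$ for large $d_1$, which proves (II).

In summary, the screening cascade fixes the number, order and limiting temperatures of the stiffness transitions for any defect charge lattice without ties. For quantum liquid crystals, direct melting occurs on an open set of stiffnesses exactly when every elementary disclination carries vorticity, with the windows given by Eq. (6).

These are theorems about the model (2); its use for a given condensate rests on the same phase-only description as Ref. [4]. The sharp windows require large core energy, and the required value depends on the stiffness ratio. We have identified phases by their stiffnesses and have not determined the critical singularities at $T_i^*$.
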